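\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bO}{\mathbb O}
\newcommand{\kk}{\Bbbk}
\newcommand{\mL}{\mathcal L}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bw}{\mathbf w}
\newcommand{\tF}{\widetilde F}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
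\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\IC}{\operatorname{IC}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\gdim}{\operatorname{gdim}}
\newcommand{\is}{\simeq}

\begin{document}
\title{Quaternionic quivers and non-symmetric quiver Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the quiver Hecke algebras of doubly laced Cartan data, over the integers, as extension algebras of constructible sheaves. The underlying spaces parametrize representations of a quiver with complex vector spaces at the short vertices and quaternionic vector spaces at the long ones. In types $B$, $C$ and $F_4$, we show that the associated quiver flag varieties have even, torsion-free cohomology, and that decomposition numbers are stalks of parity sheaves. As an application, we express through such stalks the composition multiplicities of Verma supermodules with half-integer weights over the queer Lie superalgebra.
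\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Degree doubling}
Let $\mathfrak g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$, $i\in I$, and put $d_i=(\alpha_i,\alpha_i)/2$. Khovanov--Lauda \cite{KL} and Rouquier \cite{R1} attach to each $\alpha\in\mathbb N[I]$ a graded algebra $R(\alpha)$, the \emph{quiver Hecke algebra}. Its projective modules categorify the positive half of the quantum group of $\mathfrak g$.

When $\mathfrak g$ is symmetric, much of the theory rests on a description of $R(\alpha)$ by sheaves on a space of quiver representations. Finding such a description for non-symmetric $\mathfrak g$ has been an open problem since these algebras were introduced. The difficulty is already visible in the polynomial generators. In symmetric type they are first Chern classes, whereas in general their degree $2d_i$ varies with the vertex.

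In \cite{CMNO}, Chen, Macerato, Nadler and O'Brien show that the affine Grassmannian of $\GL_n(\bH)$ behaves like that of $\GL_n(\bC)$ with all cohomological degrees doubled. Two ideas drive their argument. The twistor fibration $\mathbb{CP}^{2n-1}\to\mathbb{HP}^{n-1}$ identifies the quaternionic characteristic class with the square of the complex one, and parity vanishing takes over the role of Hodge theory.

In this paper we double the degrees at \emph{some} vertices of a quiver and leave them alone at the others. The twistor relation then turns into the polynomial $x^2-y$ that defines the quiver Hecke algebra along a double bond. This solves the problem whenever $d_i\in\{1,2\}$ for all $i$. The rest of the introduction states the results.

\subsection{Reminder on the symmetric case}
For a quiver without loops, let $E_\alpha$ be the space of complex representations of dimension $\alpha$, with its change of basis group $G_\alpha$. Lusztig's sheaf $\mL_\alpha$ is the sum of the direct images of constant sheaves from the varieties of representations equipped with a composition series. Varagnolo--Vasserot \cite{VV} and Rouquier \cite{R2} prove that $\Ext^*_{G_\alpha}(\mL_\alpha,\mL_\alpha)\is R(\alpha)$. Maksimau \cite{Ma} extends this to modular coefficients. In types $ADE$, the representation theory of $R(\alpha)$ is then governed by parity sheaves \cite{Ka,Ma,Mc1,Wi}.

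There are several substitutes in non-symmetric type. Lusztig \cite{Lu} uses a symmetric quiver with an automorphism, and McNamara \cite{Mc2} folds symmetric quiver Hecke algebras in the same spirit. Geiss, Leclerc and Schr\"oer \cite{GLS} use quivers with relations, and Ringel \cite{Ri} counts representations of species over finite fields. To our knowledge, none of these exhibits a non-symmetric $R(\alpha)$ as an extension algebra.

\subsection{Quaternionic quivers}
Assume $d_i\in\{1,2\}$. We place a complex vector space at each vertex with $d_i=1$ and a quaternionic one at each vertex with $d_i=2$. An arrow is an $\bH$-linear map if both its ends are quaternionic, and a $\bC$-linear map otherwise. These are representations of a real species in the sense of Dlab--Ringel \cite{DR}. They form a real vector space $E_\alpha$, acted on by a product $G_\alpha$ of groups $\GL_m(\bC)$ and $\GL_m(\bH)$, and Lusztig's definition of $\mL_\alpha$ makes sense verbatim.

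\begin{thm}[see Theorem \ref{main}]\label{intro main}
With coefficients in $\bZ$ or in any field, there is an isomorphism of graded algebras
\[\Ext^*_{G_\alpha}(\mL_\alpha,\mL_\alpha)\is R(\alpha),\]
which takes convolution of sheaves to concatenation.
\end{thm}

This covers the types $B_\ell$, $C_\ell$, $F_4$, their untwisted affinizations, the types $A_{2\ell-1}^{(2)}$, $D_{\ell+1}^{(2)}$, $E_6^{(2)}$, and all indefinite types with $d_i\in\{1,2\}$. The parameters of $R(\alpha)$ are given in Section \ref{KLR}. Allowing real vector spaces as well, we treat $d_i\in\{1,2,4\}$ in characteristic $2$ (Theorem \ref{mod 2}), which includes $A^{(2)}_{2\ell}$.

\begin{remark}
We do not treat triple bonds, and no model of the present shape can treat them over $\bQ$. Indeed, such a model identifies $R(\alpha_i)=\bQ[x]$ with $H^*(BG,\bQ)$ for a Lie group $G$ with finitely many components. Then $G$ has compact rank one, so $x$ has degree $2$ or $4$, and the ratio $3$ cannot occur.
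\end{remark}

\subsection{Stalks and decomposition numbers}
Let $\Fl_\bi(M)$ be the space of composition series of a representation $M$ whose factors sit, in order, at the vertices of the word $\bi$. For $M$ in finite type, let $M_q$ be the corresponding representation of the species in which $\bF_q\subset\bF_{q^2}$ replaces $\bC\subset\bH$.

\begin{thm}[see Theorems \ref{even}, \ref{count} and \ref{parity}]\label{intro finite}
Let $\mathfrak g$ be of finite type, with $d_i\in\{1,2\}$.
\begin{enumerate}
\item $H^*(\Fl_\bi(M),\bZ)$ is free and even, and $\sum_j\operatorname{rk}H^{2j}(\Fl_\bi(M))\,q^j=|\Fl_\bi(M_q)|$.
\item Over any field, the indecomposable projective $R(\alpha)$-modules correspond to the parity sheaves $\mE_\bO$ of the orbits $\bO\subset E_\alpha$. The graded composition multiplicities of the modules $\bigoplus_\bi H^*(\Fl_\bi(M))$ are the stalks of the $\mE_\bO$.
\item The class of $\mE_\bO$ belongs to Lusztig's signed canonical basis if and only if $\mE_\bO$ is an intersection complex.
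\end{enumerate}
\end{thm}

Parity sheaves are needed here even in characteristic zero, because the decomposition theorem fails for quaternionic quivers. Section \ref{example} gives an explicit example.

\subsection{The queer Lie superalgebra}
Let $M(\ba)$ and $L(\ba)$, for $\ba\in\bZ^n$, be the Verma and simple supermodules over $\mathfrak q_n(\bC)$ with highest weight $(a_1-\frac12,\dots,a_n-\frac12)$. Cheng, Kwon and Wang \cite{CKW} conjectured that the numbers $[M(\ba):L(\bb)]$ are coefficients of a canonical basis of type $C$. Computations of Tsuchioka disproved this (see \cite{BD}). Brundan and Davidson \cite{BD} then identified these numbers with decomposition numbers of Webster's algebras \cite{We}. Quaternionic quivers give them a geometric meaning.

\begin{thm}[see Theorem \ref{queer}]\label{intro queer}
There are indecomposable parity sheaves $\mE_\bb$ on spaces of linear maps
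\[\bH^{m_0}\to\bC^{m_1}\to\cdots\to\bC^{m_{\ell-1}}\to\bC^n,\]
and explicit points $\rho(\ba,J)$ of these spaces, such that
\[[M(\ba):L(\bb)]=\sum_J(-1)^{|J|}\dim\mathscr H^*_{\rho(\ba,J)}(\mE_\bb).\]
\end{thm}

\begin{remark}
This formula is of the same kind as the character formulas by parity sheaves in modular representation theory. We do not give a combinatorial recursion for the stalks, and we do not treat integer weights.
\end{remark}

\subsection{Outline of the proof}
The extension algebra acts on the equivariant cohomology of $\mL_\alpha$. The twistor relation shows that this action contains the polynomial representation of $R(\alpha)$. A decomposition into even cells shows that the two algebras have the same graded rank, and Theorem \ref{intro main} follows. This use of equivariant cohomology and parity is modelled on \cite{CMNO}, which in turn draws on \cite{AR}. The generators are defined as in \cite{VV}.

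For parity vanishing, decomposable representations are handled by a vector bundle argument like that of \cite{CEFR}. For an indecomposable representation we use depth, in the manner of Atiyah \cite{At}: its stabilizer has rank one, while all other stabilizers have rank at least two. Theorem \ref{intro queer} then follows from \cite{BD} and a count of torus fixed points.

\subsection{Organization}
Section \ref{sheaves} fixes our conventions on sheaves. Section \ref{algebraic} collects what we need about quiver Hecke algebras and $\mathfrak q_n$. Section \ref{constructible} studies the topology of quaternionic quivers. The main theorems are deduced in Section \ref{results}.

\section{Constructible sheaves on real quotient stacks}\label{sheaves}

The coefficient ring $\kk$ is $\bZ$ or a field. Dimensions of spaces are real dimensions, and $\gdim$ denotes graded dimension in a variable $v$. For a real algebraic group $G$ acting on a semi-algebraic set $X$, we use the equivariant constructible derived category $D_G(X)$ of \cite{BL}, with the operations of \cite{KS}.

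Let $\pi:Y\to X$ and $\pi':Y'\to X$ be proper equivariant maps from equivariantly oriented manifolds. Put $Z=Y\times_XY'$, with dualizing complex $\omega_Z$. Adjunction and base change give
\begin{equation}\label{BM}
\Ext^m_G(\pi_!\kk,\pi'_!\kk)\is H_G^{m-\dim Y'}(Z,\omega_Z).
\end{equation}

Now let $\kk$ be a field. Suppose that $G$ has finitely many orbits $i_\bO:\bO\to X$, all of even dimension, and that every stabilizer is connected with classifying space of even cohomology. A complex is \emph{even} if all its $*$- and $!$-restrictions to orbits have cohomology in even degrees only. We call it a \emph{parity sheaf} if some shift of it is even.

\begin{lemma}[{\cite[\S2]{JMW}}]\label{JMW}
\begin{enumerate}
\item For parity sheaves $\mF$ and $\mF'$, the restrictions to orbits are sums of shifted constant sheaves, and
\[\gdim\Ext_G^*(\mF,\mF')=\sum_\bO\gdim\Ext_G^*(i_\bO^*\mF,i_\bO^!\mF').\]
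\item An indecomposable parity sheaf is supported on the closure of one orbit $\bO$ and restricts to a shift of $\kk_\bO$. It is determined by $\bO$ up to shift.
\end{enumerate}
\end{lemma}

The proofs in \cite{JMW} use only the open-closed triangles and the stated vanishing. They therefore apply to real spaces, as was exploited in \cite{CMNO}.

\section{Algebraic side}\label{algebraic}

\subsection{Quiver Hecke algebras}\label{KLR}
Let $I$ be finite, with $d_i\in\{1,2\}$, and put $d_{ij}=\max(d_i,d_j)$. Choose a quiver on $I$ without loops, with $h_{ij}$ arrows $i\to j$, such that $d_{ij}(h_{ij}+h_{ji})=-(\alpha_i,\alpha_j)$ for $i\ne j$. Its Euler form is
\[\langle\alpha_i,\alpha_j\rangle=d_i\delta_{ij}-d_{ij}h_{ij},\]
and the symmetrization of this form is $(\ ,\ )$. Set $Q_{ii}=0$, and for $i\neq j$ set
\[P_{ij}(u,u')=\bigl(u^{d_{ij}/d_i}-u'^{\,d_{ij}/d_j}\bigr)^{h_{ij}},\qquad Q_{ij}(u,u')=P_{ij}(u,u')P_{ji}(u',u).\]

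Let $\alpha$ have height $N$, and let $I^\alpha$ be the set of words $\bi=(i_1,\dots,i_N)$ with $\sum_a\alpha_{i_a}=\alpha$. The algebra $R(\alpha)$ has three kinds of generators: orthogonal idempotents $e(\bi)$ with sum $1$; elements $x_1,\dots,x_N$ commuting with each other and with the $e(\bi)$; and elements $\tau_1,\dots,\tau_{N-1}$. The relations are $\tau_ae(\bi)=e(s_a\bi)\tau_a$, $\tau_a\tau_b=\tau_b\tau_a$ for $|a-b|>1$, and
\begin{align*}
(\tau_ax_b-x_{s_a(b)}\tau_a)e(\bi)&=\delta_{i_a,i_{a+1}}(\delta_{b,a+1}-\delta_{b,a})e(\bi),\\
\tau_a^2e(\bi)&=Q_{i_ai_{a+1}}(x_a,x_{a+1})e(\bi),\\
(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e(\bi)&=\delta_{i_a,i_{a+2}}\frac{Q_{i_ai_{a+1}}(x_{a+2},x_{a+1})-Q_{i_ai_{a+1}}(x_a,x_{a+1})}{x_{a+2}-x_a}e(\bi).
\end{align*}
The grading is $\deg x_ae(\bi)=2d_{i_a}$ and $\deg\tau_ae(\bi)=-(\alpha_{i_a},\alpha_{i_{a+1}})$.

\begin{thm}[\cite{KL,R1}]\label{KLR facts}
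\begin{enumerate}
\item The module $e(\bj)R(\alpha)e(\bi)$ is free over $\kk[x_1,\dots,x_N]$. It has one generator for each $w\in S_N$ with $w\bi=\bj$, of degree $-\sum(\alpha_{i_a},\alpha_{i_b})$. The sum is over the inversions of $w$, that is, the pairs $a<b$ with $w(a)>w(b)$.
\item $R(\alpha)$ acts faithfully on $\Pol=\bigoplus_\bi\kk[x_1,\dots,x_N]e(\bi)$, where
\[\tau_a(fe(\bi))=\begin{cases}\dfrac{s_af-f}{x_a-x_{a+1}}\,e(\bi)&\text{if }i_a=i_{a+1},\\[2mm] P_{i_ai_{a+1}}(x_{a+1},x_a)(s_af)\,e(s_a\bi)&\text{otherwise.}\end{cases}\]
\item Over a field, graded simple modules are absolutely simple. The Grothendieck group of graded projectives is the weight $\alpha$ part of Lusztig's integral form of $U_v^+(\mathfrak g)$, with $[R(\alpha)e(\bi)]=\theta_{i_1}\cdots\theta_{i_N}$. If $[P]$ is bar-invariant, then $([P],[P])=\gdim\End(P)$, where Lusztig's form is normalized by $(\theta_i,\theta_i)=(1-v^{2d_i})^{-1}$.
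\end{enumerate}
\end{thm}

In particular, the classes $[R(\alpha)e(\bi)]$ span the Grothendieck group rationally, both for generic $v$ and at $v=1$.

\subsection{Tensor product algebras and $\mathfrak q_n$}\label{tensor}
In this subsection $\kk=\bC$. Fix $\ell\geq2$ and $n\geq 1$, and consider the quiver
\begin{equation}\label{star}
0\to1\to\cdots\to\ell-1,\qquad \ell-1\to\infty_r\quad(1\le r\le n),
\end{equation}
with $d_0=2$ and all other $d_i=1$. We only use weights $\alpha$ in which each $\alpha_{\infty_r}$ has coefficient one. Call a word \emph{admissible} if $\infty_1,\dots,\infty_n$ occur in this order, and let $e$ be the sum of the corresponding idempotents. The dot $z_r$ on the strand $\infty_r$ is central. Let $T(\alpha)$ be the quotient of $eR(\alpha)e$ by the $z_r$ and by all $e(\bw)$ for which $\bw$ does not begin with $\infty_1$.

The vertices $0,\dots,\ell-1$ form the Dynkin diagram of $\mathfrak{sp}_{2\ell}$. Its natural module $\mathsf V$ has a basis $\mathsf v_{1-\ell},\dots,\mathsf v_\ell$, with $f_i\mathsf v_j=\mathsf v_{j+1}$ if $|j|=i$ and $f_i\mathsf v_j=0$ otherwise. The algebra $T=\bigoplus_\alpha T(\alpha)$ is Webster's algebra for $\mathsf V^{\otimes n}$ \cite[\S4]{We}, with the $\infty_r$ as red strands. Indeed, his relations are the ones above at $z_r=0$, and before the idempotents are killed both algebras have the basis of Theorem \ref{KLR facts}(1), with no red crossings and no red dots.

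Put $\mathbf B=\{1-\ell,\dots,\ell\}^n$ and $\mathsf v_\ba=\mathsf v_{a_1}\otimes\dots\otimes\mathsf v_{a_n}$ for $\ba\in\mathbf B$. For an admissible word $\bw$, define $\mathsf v(\bw)\in\mathsf V^{\otimes n}$ by starting from $1\in\mathsf V^{\otimes0}$ and reading $\bw$ from the left. A letter $\infty_r$ tensors on the right with $\mathsf v_{1-\ell}$, and a letter $i$ applies $f_i$. Composition multiplicities of supermodules are counted up to parity change.

\begin{thm}[\cite{BD,LW,We}]\label{BD}
There is an isomorphism $K_0(T\text{-}\mathrm{proj})\otimes\bC\is\mathsf V^{\otimes n}$ sending $[Te(\bw)]$ to $\mathsf v(\bw)$. It sends the classes of the indecomposable projectives to the vectors
\[p_\bb=\sum_{\ba\in\mathbf B}[M(\ba):L(\bb)]\,\mathsf v_\ba,\qquad\bb\in\mathbf B.\]
\end{thm}

Here the isomorphism is Webster's. Brundan and Davidson show that a truncation of category $\mathcal O$, with the same multiplicities for labels in $\mathbf B$, is a tensor product categorification of $\mathsf V^{\otimes n}$. By the uniqueness theorem of \cite{LW}, it is equivalent to the category of $T$-modules. Every multiplicity $[M(\ba):L(\bb)]$ occurs once $\ell$ is large.

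For $\ba\in\mathbf B$, consider the words
\[\mathbf u_r=(\infty_r,\,|1-\ell|,\,|2-\ell|,\,\dots,\,|a_r-1|),\qquad 1\le r\le n,\]
where $\mathbf u_r=(\infty_r)$ if $a_r=1-\ell$. Let $\alpha(\ba)$ be their total weight, and let $\mathrm{sh}_\ba(\bi)$ be the number of ways to write $\bi$ as a shuffle of $\mathbf u_1,\dots,\mathbf u_n$.

\begin{lemma}\label{N}
There is an $R(\alpha(\ba))$-module $N_\ba$ with $\dim e(\bi)N_\ba=\mathrm{sh}_\ba(\bi)$ for all $\bi$. For every idempotent $\epsilon\in eR(\alpha(\ba))e$, the coefficient of $\mathsf v_\ba$ in $[T\epsilon]$ is $\dim\epsilon N_\ba$.
\end{lemma}

\begin{proof}
Let $e(\mathbf u_r)$ act on $\bC$ by $1$ and all other generators by $0$. The relations hold for two reasons. Consecutive letters of $\mathbf u_r$ are distinct and joined by an arrow, so the corresponding $Q_{ij}$ have no constant term. The only subword of the form $(i,j,i)$ is $(1,0,1)$, and there the right side of the braid relation is $\pm(x_a+x_{a+2})$.

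Let $N_\ba$ be induced from these $n$ one-dimensional modules. Theorem \ref{KLR facts}(1) gives its character. The $z_r$ act by zero, and every shuffle begins with some $\infty_r$, so $eN_\ba$ is a $T$-module. By the Leibniz rule, $\mathrm{sh}_\ba(\bw)$ is the coefficient of $\mathsf v_\ba$ in $\mathsf v(\bw)$. This proves the last claim for $\epsilon=e(\bw)$. It follows in general because the $\mathsf v(\bw)$ span $\mathsf V^{\otimes n}$.
\end{proof}

\section{Constructible side}\label{constructible}

\subsection{Quaternionic quivers}
Let $D_i=\bC$ if $d_i=1$ and $D_i=\bH$ if $d_i=2$. For $\alpha=\sum n_i\alpha_i$, let $V_i$ be a right $D_i$-vector space of dimension $n_i$. We write $\Hom(V_i,V_j)$ for the maps that are linear over $D_i\cap D_j$, where $\bC\subset\bH$ is the usual inclusion. This space has dimension $2d_{ij}n_in_j$. Put
\[E=E_\alpha=\bigoplus_{i,j}\Hom(V_i,V_j)^{\oplus h_{ij}},\qquad G=G_\alpha=\prod_i\GL_{D_i}(V_i).\]
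The representations so defined form a hereditary category, in which
\[\dim_\bR\Hom(M,M')-\dim_\bR\Ext^1(M,M')=2\langle\underline\dim\, M,\underline\dim\, M'\rangle.\]

For $\bi\in I^\alpha$, let $F_\bi$ be the manifold of $I$-graded flags $0=\phi_0\subset\dots\subset\phi_N=V$ such that $L_a=\phi_a/\phi_{a-1}$ is a $D_{i_a}$-line at the vertex $i_a$. It is a product of complex and quaternionic flag manifolds, so it is compact and simply connected. Let
\[\pi_\bi:\tF_\bi=\{(\rho,\phi)\in E\times F_\bi\mid\rho\text{ preserves }\phi\}\to E\]
be the projection. Its fiber over a point with isomorphism class $M$ is $\Fl_\bi(M)$.

The space $\tF_\bi$ is a vector bundle over $F_\bi$, filtered by the bundles $\Hom(L_b,L_a)^{\oplus h_{i_bi_a}}$ with $a<b$. Its dimension is an even number $2\delta_\bi$. The group $G$ and the stabilizers of flags are connected, so all these manifolds and bundles are equivariantly orientable. We define the Verdier self-dual complexes
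\[\mL_\bi=\pi_{\bi!}\kk[\delta_\bi],\qquad\mL=\mL_\alpha=\bigoplus_{\bi\in I^\alpha}\mL_\bi.\]

\subsection{Twistor fibration and Euler classes}
Let $t$ generate $H^2(\mathbb{CP}^\infty,\bZ)$. Under the twistor fibration $\mathbb{CP}^\infty\to\mathbb{HP}^\infty$, the tautological quaternionic line pulls back to the sum of the tautological complex line and its conjugate. Hence one of the two generators of $H^4(\mathbb{HP}^\infty,\bZ)$ pulls back to $t^2$; compare \cite[\S4.2]{CMNO}.

Using $t$ for complex lines and this generator for quaternionic lines, each $L_a$ acquires a class $x_a$ of degree $2d_{i_a}$. The stabilizer of a flag retracts onto a product of $N$ groups $S^1$ or $S^3$. Therefore
\begin{equation}\label{Pol}
H^*_G(E,\pi_{\bi!}\kk)=H^*_G(\tF_\bi)=\kk[x_1,\dots,x_N],\qquad H_G^*(E,\mL)\is\Pol.
\end{equation}

\begin{lemma}\label{Euler}
Let $a\ne b$, $i=i_a$ and $j=i_b$. The equivariant Euler class of $\Hom(L_a,L_b)$ is $\pm(x_a^{d_{ij}/d_i}-x_b^{d_{ij}/d_j})$.
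\end{lemma}

\begin{proof}
We may take $\kk=\bZ$. Restriction to the maximal torus $(S^1)^N$ is injective, and it sends $x_a$ to $t_a^{d_i}$. If both lines are complex, the only weight is $t_a-t_b$, up to sign. Otherwise the decomposition $\bH=\bC\oplus\mathsf j\bC$ shows that the weights are $t_a-t_b$ and $t_a+t_b$, up to sign. In all cases the Euler class restricts to $\pm(t_a^{d_{ij}}-t_b^{d_{ij}})$.
\end{proof}

\subsection{Ext algebras}
Put $A=\Ext^*_G(\mL,\mL)$. It acts on $\Pol$ by \eqref{Pol}.

\begin{prop}\label{rank}
As a graded $\kk$-module, $\Ext_G^*(\mL_\bi,\mL_\bj)$ is free, with the same graded rank as $e(\bj)R(\alpha)e(\bi)$.
\end{prop}

\begin{proof}
By the Bruhat decomposition, the $G$-orbits on $F_\bi\times F_\bj$ are indexed by the $w\in S_N$ with $w\bi=\bj$. A pair $(\phi,\phi')$ lies in the orbit of $w$ if $V$ is a sum of lines $L_1,\dots,L_N$ such that $L_a$ enters $\phi$ at step $a$ and enters $\phi'$ at step $w(a)$. The part $Z_w$ of $Z=\tF_\bi\times_E\tF_\bj$ over this orbit is a vector bundle over it. Its equivariant cohomology is again $\kk[x_1,\dots,x_N]$.

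Write $\dim Z_w=2\delta_w$, and compare $Z_w$ with $\tF_\bi$. An inversion $a<b$ adds $2d_{i_a}$ to the dimension of the base if $i_a=i_b$. It also removes $\Hom(L_b,L_a)^{\oplus h_{i_bi_a}}$ from the fiber. The comparison with $\tF_\bj$ is symmetric. Summing over inversions, we get
\[\delta_w-\delta_\bi=\sum\langle\alpha_{i_b},\alpha_{i_a}\rangle,\qquad\delta_w-\delta_\bj=\sum\langle\alpha_{i_a},\alpha_{i_b}\rangle.\]
By \eqref{BM}, the stratum $Z_w$ contributes to $\Ext_G^*(\mL_\bi,\mL_\bj)$ a copy of $\kk[x_1,\dots,x_N]$ generated in degree
\[\delta_\bi+\delta_\bj-2\delta_w=-\sum(\alpha_{i_a},\alpha_{i_b}).\]
All these degrees have the parity of $\delta_\bi+\delta_\bj$, so the long exact sequences of the stratification break into short ones. Now compare with Theorem \ref{KLR facts}(1).
\end{proof}

\begin{prop}\label{generators}
Each generator $e(\bi)$, $x_ae(\bi)$, $\tau_ae(\bi)$ of $R(\alpha)$ acts on $\Pol$ as an element of $A$ of the same degree.
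\end{prop}

\begin{proof}
The first two are given by the projection onto $\mL_\bi$ and by cup product on $\tF_\bi$.

Suppose $i_a=i_{a+1}=i$. The quiver has no loops, so every subspace between $\phi_{a-1}$ and $\phi_{a+1}$ is a subrepresentation. Forgetting $\phi_a$ therefore defines a fibration $\tF_\bi\to\tF'$ over $E$, whose fiber is the projective line over $D_i$, a sphere of dimension $2d_i$. Integration along the fiber followed by pull-back gives an element of $A$ of degree $-2d_i$. It is linear over $H^*_G(\tF')=\kk[x_1,\dots,x_N]^{s_a}$. It kills $1$, and it sends $x_a$ to $\pm1$, since $x_a$ generates the top cohomology of the fiber. As $1$ and $x_a$ form a basis over the invariants, this element acts as $\pm\tau_ae(\bi)$.

Suppose $i=i_a$ and $j=i_{a+1}$ are distinct. Then $F_\bi=F_{s_a\bi}$, and $Y=\tF_\bi\cap\tF_{s_a\bi}$ is a subbundle of both. In the numbering of $\bi$, its normal bundle in $\tF_{s_a\bi}$ is $\Hom(L_a,L_{a+1})^{\oplus h_{ij}}$. Restriction to $Y$ followed by the Gysin map into $\tF_{s_a\bi}$ gives an element of $A$. By Lemma \ref{Euler}, it multiplies by $\pm P_{ij}(x_a,x_{a+1})$ and then exchanges the names of $x_a$ and $x_{a+1}$. This is $\pm\tau_ae(\bi)$. Its degree is
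\[2d_{ij}h_{ij}+\delta_\bi-\delta_{s_a\bi}=d_{ij}(h_{ij}+h_{ji})=-(\alpha_i,\alpha_j).\qedhere\]
\end{proof}

\subsection{Parity vanishing}\label{vanishing}
For the rest of this section $\mathfrak g$ is of finite type. We use the following results of Dlab and Ringel \cite{DR}, which hold for real and for finite species alike.

The indecomposable representations $M_\beta$ are indexed by the positive roots. The ring $\End(M_\beta)$ is $D_\beta=D_i$ when $\beta$ is conjugate to $\alpha_i$. The roots can be ordered so that $\Ext^1(M_\beta,M_\gamma)=0$ for $\beta\le\gamma$ and $\Hom(M_\beta,M_\gamma)=0$ for $\beta>\gamma$. In particular, the dimensions of all these spaces are determined by the Euler form, and their real dimensions are even.

It follows that $G$ has finitely many orbits on $E$, all of even dimension. The stabilizer of $M=\bigoplus M_\beta^{\oplus m_\beta}$ retracts onto $\prod\GL_{m_\beta}(D_\beta)$. Thus $H^*(B\Aut M)$ is a polynomial ring on $\sum m_\beta$ generators of even degree, and Lemma \ref{JMW} applies.

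\begin{lemma}\label{sum}
Let $M=M'\oplus M''$ with $\Ext^1(M'',M')=0$. For $S\subset\{1,\dots,N\}$, let $\bi'$ and $\bi''$ be the subwords of $\bi$ on $S$ and on its complement. The locus in $\Fl_\bi(M)$ where $\phi\cap M'$ jumps exactly at the steps in $S$ is an orientable vector bundle over $\Fl_{\bi'}(M')\times\Fl_{\bi''}(M'')$, of rank
\[2\sum_{a\in S,\ b\notin S,\ b<a}\langle\alpha_{i_b},\alpha_{i_a}\rangle.\]
\end{lemma}

\begin{proof}
Write $M'=(V',\rho')$ and $M''=(V'',\rho'')$. Put $U=\bigoplus_i\Hom(V''_i,V'_i)$ and $Y=\bigoplus_{i,j}\Hom(V''_i,V'_j)^{\oplus h_{ij}}$. The map $\partial:U\to Y$, $u\mapsto\rho'u-u\rho''$, has cokernel $\Ext^1(M'',M')$, so it is surjective.

Given composition series of $M'$ and $M''$, let $\phi$ be their direct sum, interleaved according to $S$. Let $U_\phi\subset U$ and $Y_\phi\subset Y$ consist of the maps preserving $\phi$. The flags of $V$ that induce the two given series, with jump set $S$, are the $(1+u)\phi$ for $u\in U/U_\phi$. Such a flag consists of subrepresentations exactly when $\partial u\in Y_\phi$.

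Our locus is therefore the kernel of the surjective bundle map $U/U_\phi\to Y/Y_\phi$. Both bundles extend to the simply connected manifold $F_{\bi'}\times F_{\bi''}$, so they are orientable. The difference of their ranks is the stated number.
\end{proof}

\begin{thm}\label{even}
For all $M$ and $\bi$, the cohomology $H^*(\Fl_\bi(M),\bZ)$ is free and concentrated in even degrees.
\end{thm}

\begin{proof}
By the universal coefficient theorem, it suffices to prove evenness over every field $\kk$. We argue by induction on the height of $\alpha=\underline\dim\,M$.

If $M$ is decomposable, let $M''$ be an indecomposable summand whose root is smallest. Lemma \ref{sum} and induction partition $\Fl_\bi(M)$ into locally closed pieces with even compactly supported cohomology, and we are done.

Let $M$ be indecomposable. Its orbit $j:\bO\to E$ is open, and every other orbit consists of decomposable representations. Let $i$ be the inclusion of the complement, and put $\mF=\pi_{\bi!}\kk$. Consider the graded modules
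\[K=H_G^*(i^!\mF),\qquad H=H^*_G(\mF)=\kk[x_1,\dots,x_N],\qquad C=H_G^*(j^*\mF)=H^*_{\Aut M}(\Fl_\bi(M))\]
over $\Lambda=H^*(BG)$. They fit into a long exact sequence. For each stabilizer, the ring $H^*(B\Aut M')$ is finite over $\Lambda$ \cite[\S2]{Qu}, so depth and dimension can be computed over either ring.

Let $\bO'\neq\bO$ be the orbit of $M'$. We know that $i_{\bO'}^*\mF$ is even. By Verdier duality, so is $i_{\bO'}^!\mF$. Hence $H_G^*(i^!_{\bO'}\mF)$ is even and free over $H^*(B\Aut M')$, a polynomial ring in at least two variables. By parity, $K$ is an iterated extension of these modules. Thus $K$ is even and has depth at least $2$.

On the other hand, $C$ is finitely generated over $H^*(B\Aut M)=\kk[y]$, so it has dimension at most $1$. A module of depth at least $2$ has no nonzero submodule of dimension at most $1$ \cite[\S1.2]{BH}. The connecting map $C\to K$ therefore vanishes, and we obtain an exact sequence
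\begin{equation}\label{ses}
0\to K\to H\to C\to0.
\end{equation}
It shows that $C$ is even and has depth at least $1$. So $y$ acts injectively on $C$. The group $\Aut M$ retracts onto $S^1$ or $S^3$, and the Gysin sequence of this sphere bundle gives $H^*(\Fl_\bi(M))\is C/yC$. This is even.
\end{proof}

\subsection{Poincar\'e polynomials}
Put $p_{\bi,M}(z)=\sum_j\operatorname{rk}H^{2j}(\Fl_\bi(M))z^j$.

\begin{thm}\label{count}
For every prime power $q$ we have $p_{\bi,M}(q)=|\Fl_\bi(M_q)|$.
\end{thm}

\begin{proof}
We again use induction on the height. The proof of Lemma \ref{sum} works over $\bF_q$, with half the stated rank as $\bF_q$-dimension. This settles the case of decomposable $M$.

There is at most one indecomposable of dimension $\alpha$. It is therefore enough to check that both sides satisfy one linear relation involving all $M$ with nonzero coefficients. Let $P\subset G$ and $E_\phi\subset E$ be the stabilizer of a flag and the subspace preserving it, and let $P_q$ be the finite analogue of $P$. Counting pairs $(\rho,\phi)$ over $\bF_q$ gives
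\begin{equation}\label{mass}
\sum_M\frac{|\Fl_\bi(M_q)|}{|\Aut M_q|}=\frac{q^{\dim E_\phi/2}}{|P_q|}.
\end{equation}
On the topological side, let $b_\Gamma(z)=\sum_j\dim H^{2j}(B\Gamma,\bQ)z^j$. Filtering $H^*_G(\pi_{\bi!}\bQ)$ by orbits, and using parity and duality, gives
\[b_P(z)=\sum_Mz^{\delta_\bi-\dim\bO_M/2}\,p_{\bi,M}(z^{-1})\,b_{\Aut M}(z).\]
The order formula for $\GL_m(\bF_{q^d})$ shows that $b_\Gamma(q^{-1})=q^{\dim\Gamma/2}/|\Gamma_q|$ for $\Gamma=P$ and for $\Gamma=\Aut M$. Moreover,
\[\dim\bO_M=\dim G-\dim\Aut M,\qquad 2\delta_\bi=\dim G-\dim P+\dim E_\phi.\]
Substituting $z=q^{-1}$ yields \eqref{mass} with $p_{\bi,M}(q)$ in the numerators.
\end{proof}

\section{Main results}\label{results}

\subsection{Geometric realization}
Let $V'\subset V$ have dimension $\alpha$ and quotient of dimension $\beta$. Let $P'\subset G_{\alpha+\beta}$ and $E'\subset E_{\alpha+\beta}$ be the subgroup and the subspace preserving $V'$. As in \cite{Lu}, the diagram
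\[E_\alpha/G_\alpha\times E_\beta/G_\beta\xleftarrow{\ f\ }E'/P'\xrightarrow{\ g\ }E_{\alpha+\beta}/G_{\alpha+\beta}\]
defines a convolution $\mF\star\mF'=g_!f^*(\mF\boxtimes\mF')$. Base change gives $\pi_{\bi!}\kk\star\pi_{\bj!}\kk\is\pi_{\bi\bj!}\kk$.

\begin{thm}\label{main}
The action on $\Pol$ induces an isomorphism of graded algebras
\[\Ext^*_{G_\alpha}(\mL_\alpha,\mL_\alpha)\is R(\alpha).\]
The map $R(\alpha)\otimes R(\beta)\to R(\alpha+\beta)$ induced by $\star$ is concatenation.
\end{thm}

\begin{proof}
By Theorem \ref{KLR facts}(2), we may regard $R(\alpha)$ as a subalgebra of $\End(\Pol)$. By Proposition \ref{generators}, its part of degree $m$ lies in the image of $A^m$. By Proposition \ref{rank}, both are free of the same finite rank. Hence $A$ acts faithfully, and over a field it equals $R(\alpha)$.

Over $\bZ$, we conclude that $R(\alpha)$ has finite index in $A$ in each degree. If a prime $p$ divided this index, some element of $R(\alpha)\setminus pR(\alpha)$ would lie in $pA$. It would act by zero on $\Pol/p\Pol$, contradicting Theorem \ref{KLR facts}(2) over $\bF_p$.

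Finally, $g$ is proper and $f$ has contractible fibers. So the equivariant cohomology of $\mF\star\mF'$ is naturally that of $\mF\boxtimes\mF'$. All extensions between the unshifted sheaves $\pi_{\bi!}\kk$ are even, so no signs intervene. Thus $r\star r'$ acts on polynomials as $r\otimes r'$, and faithfulness identifies it with the concatenation of $r$ and $r'$.
\end{proof}

Now allow $d_i\in\{1,2,4\}$. Define $R(\alpha)$ by the formulas of Section \ref{KLR}; Theorem \ref{KLR facts} remains valid. Define $E_\alpha$ and $\tF_\bi$ using the member $D_i$ of the chain $\bR\subset\bC\subset\bH$ that has real dimension $d_i$.

\begin{thm}\label{mod 2}
In this setting, let $\kk$ be a field of characteristic $2$. There is an algebra isomorphism $\bigoplus_{\bi,\bj}\Ext^*_G(\pi_{\bi!}\kk,\pi_{\bj!}\kk)\is R(\alpha)$. It sends $\Ext^m_G(\pi_{\bi!}\kk,\pi_{\bj!}\kk)$ to the part of $e(\bj)R(\alpha)e(\bi)$ of degree $2m+\dim\tF_\bi-\dim\tF_\bj$.
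\end{thm}

\begin{proof}
Orientations play no role, and $x_a$ is now the top Stiefel--Whitney class of $L_a$. Lemma \ref{Euler} has one new case, where one of the lines, say $L_a$, is real. Then the bundle is $L_a\otimes_\bR L_b$. The line $L_b$ has no intermediate Stiefel--Whitney classes, so the top class is $x_a^{d_j}+x_b$, as required.

Proposition \ref{generators} holds with the same proof. The stratification in Proposition \ref{rank}, with dimensions in place of half dimensions, bounds the graded dimension of the extension algebra from above by that of $R(\alpha)$. This upper bound is all that the proof of Theorem \ref{main} needs over a field.
\end{proof}

\subsection{Parity sheaves and the canonical basis}
Return to $d_i\in\{1,2\}$. Let $\mathfrak g$ be of finite type and $\kk$ a field. The stalk of $\mL$ at $\rho\in E$ is a graded $R(\alpha)$-module
\[\nabla_\rho=\bigoplus_\bi H^*(\pi_\bi^{-1}(\rho))[\delta_\bi],\]
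whose character is given by Theorem \ref{count}. We write $\langle m\rangle$ for the shift that raises degrees by $m$.

\begin{thm}\label{parity}
\begin{enumerate}
\item For every orbit $\bO\subset E$ there is a unique indecomposable parity sheaf $\mE_\bO$ supported on $\overline\bO$ and extending $\kk_\bO[\dim\bO/2]$. Up to shift, the modules $P_\bO=\Ext^*_G(\mE_\bO,\mL)$ are the indecomposable graded projective $R(\alpha)$-modules, each occurring once.
\item If $S_\bO$ is the head of $P_\bO$, then $[\nabla_\rho:S_\bO\langle m\rangle]=\dim\mathscr H^m_\rho(\mE_\bO)$.
\item The following are equivalent:
\begin{enumerate}
\item $[P_\bO]$ lies in the signed canonical basis;
\item $\mE_\bO\is\IC(\overline\bO)$;
\item the cohomology sheaves of $\IC(\overline\bO)$ lie in degrees of a single parity.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{even} and self-duality, each $\mL_\bi$ is a parity sheaf. By Theorem \ref{main}, the indecomposable summands of $\mL$ correspond to the indecomposable graded projectives, both up to shift. Lemma \ref{JMW}(2) embeds this set in the set of orbits. By Theorem \ref{KLR facts}(3), its cardinality is the number of ways to write $\alpha$ as a sum of positive roots. This is also the number of orbits.

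(2) We have $\Hom^*_{R(\alpha)}(P_\bO,\nabla_\rho)=\mathscr H^*_\rho(\mE_\bO)$, and $S_\bO$ is absolutely simple.

(3) Verdier duality fixes the $\mL_\bi$ and reverses shifts, so it induces the bar involution. By uniqueness it fixes $\mE_\bO$, and hence $[P_\bO]$ is bar-invariant. For a point $\rho$ of an orbit $\bO'$, put
\[c_{\bO'}(v)=\sum_j\dim\mathscr H_\rho^{-j-\dim\bO'/2}(\mE_\bO)\,v^j.\]
Lemma \ref{JMW}(1) and self-duality give
\[([P_\bO],[P_\bO])=\gdim\Ext^*_G(\mE_\bO,\mE_\bO)=\sum_{\bO'}c_{\bO'}(v)^2\,\gdim H^*_G(\bO').\]
By \cite[Theorem 14.2.3]{Lu}, a bar-invariant integral element lies in the signed canonical basis exactly when its norm lies in $1+v\bZ[[v]]$. All terms above have nonnegative coefficients, and $c_\bO=1$. So (a) holds exactly when $c_{\bO'}\in v\bZ[v]$ for all $\bO'\neq\bO$. This is the stalk condition that characterizes $\IC(\overline\bO)$ among self-dual extensions, so (a) and (b) are equivalent.

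Clearly (b) implies (c). If (c) holds, then $\IC(\overline\bO)$ is an indecomposable parity sheaf by self-duality, and Lemma \ref{JMW}(2) gives (b).
\end{proof}

\subsection{Characters of the queer Lie superalgebra}
Let $\kk=\bC$ and take the quiver \eqref{star}. Put $W=\bigoplus_rV_{\infty_r}\is\bC^n$, so that $E_\alpha$ is a space of maps
\[V_0\to V_1\to\cdots\to V_{\ell-1}\to W,\]
with $V_0$ quaternionic. Let $W_s=\bigoplus_{r\le s}V_{\infty_r}$, and let $B\subset\GL(W)$ be the stabilizer of this flag. Let $G^+$ be obtained from $G_\alpha$ by enlarging the diagonal torus of $\GL(W)$ to $B$.

\begin{lemma}\label{tail}
All fibers of all the maps $\pi_\bi$ have even cohomology. The action of $G^+$ on $E_\alpha$ satisfies the hypotheses of Lemma \ref{JMW}. For admissible $\bw$, the indecomposable summands of $\mL_\bw$ are $G^+$-equivariant parity sheaves.
\end{lemma}

\begin{proof}
Consider the quiver $0\to\dots\to\ell-1\to t_0\to\dots\to t_{n-1}$ of type $C_{\ell+n}$. Extend $\rho\in E_\alpha$ to a representation $\widehat\rho$ of it by placing $W/W_s$ at $t_s$, with the natural surjections. This identifies $E_\alpha/G^+$ with the open substack of representations for which these last maps are surjective. The second claim follows from Section \ref{vanishing}.

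Let $\bw$ be admissible, and let $\widehat\bw$ be obtained by replacing each letter $\infty_r$ with the block $(t_{r-1},\dots,t_0)$. In a composition series of $\widehat\rho$ of type $\widehat\bw$, the subrepresentation reached after the $r$-th block has dimension $\max(r-s,0)$ at $t_s$. It is therefore $W_r$ at $t_0$, and the image of $W_r$ at every $t_s$. It follows that $\pi_\bw^{-1}(\rho)=\Fl_{\widehat\bw}(\widehat\rho)$, which has even cohomology by Theorem \ref{even}. Any word becomes admissible after renumbering the $\infty_r$, so the first claim follows.

Finally, $\pi_\bw$ is $G^+$-equivariant. Since $G^+/G_\alpha$ is contractible, the forgetful functor from $D_{G^+}(E_\alpha)$ to $D_{G_\alpha}(E_\alpha)$ is fully faithful. This gives the last claim.
\end{proof}

For $\ba\in\mathbf B$ and a subset $J\subset\{(r,j)\mid1\le j<a_r\}$, we define a point $\rho=\rho(\ba,J)$ of $E_{\alpha(\ba)}$. Take basis vectors $b_{r,j}$ for $1\le r\le n$ and $-\ell\le j<a_r$. Place $b_{r,-\ell}$ at the vertex $\infty_r$ and every other $b_{r,j}$ at the vertex $|j|$. Thus $b_{r,0}$ spans a quaternionic line, with complex basis $b_{r,0}$, $b_{r,0}\mathsf j$. Put
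\begin{align*}
\rho(b_{r,j})&=b_{r,j-1}&&\text{if }-\ell<j\le0,\\
\rho(b_{r,0}\mathsf j)&=b_{r,1}&&\text{if }(r,1)\in J,\\
\rho(b_{r,j-1})&=b_{r,j}&&\text{if }(r,j)\in J\text{ and }j\geq2,
\end{align*}
and let $\rho$ kill the remaining complex basis vectors.

\begin{thm}\label{queer}
For each $\bb\in\mathbf B$ there is an indecomposable $G^+$-equivariant parity sheaf $\mE_\bb$ on $E_{\alpha(\bb)}$ such that, for all $\ba\in\mathbf B$ with $\alpha(\ba)=\alpha(\bb)$,
\begin{equation}\label{formula}
[M(\ba):L(\bb)]=\sum_J(-1)^{|J|}\dim\mathscr H^*_{\rho(\ba,J)}(\mE_\bb).
\end{equation}
For the other $\ba\in\mathbf B$ the multiplicity is zero. Up to shift, the $\mE_\bb$ are exactly those indecomposable summands of the $\mL_\bw$, with $\bw$ admissible, for which the right side of \eqref{formula} is nonzero for some $\ba$.
\end{thm}

The label $\bb$ of such a summand can be read off from the formula: it is the $\ba$ of lowest highest weight for which the right side is nonzero.

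\begin{proof}
We first compute the right side with $\mL_\bi$ in place of $\mE_\bb$. By Lemma \ref{tail}, the total dimension of a stalk of $\mL_\bi$ is the Euler characteristic of the fiber of $\pi_\bi$.

Join two basis vectors whenever $\rho(\ba,J)$ maps the line of one nontrivially to the line of the other. Each connected component of this graph gives a circle of automorphisms of $\rho(\ba,J)$. On a component containing $b_{r,0}$, the element $z\in S^1$ sends $b_{r,j}$ to $b_{r,j}z$ for $j\le0$, and to $b_{r,j}\bar z$ for $j>0$. This commutes with $\rho$ because $z\mathsf j=\mathsf j\bar z$. On every other component the circle acts by scalars.

At each vertex, the coordinate lines are pairwise non-isomorphic representations of the resulting torus. So the fixed flags are the coordinate flags. The Euler characteristic of the fiber is then the number of total orders $\prec$ on the basis, of type $\bi$, such that
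\[b_{r,j-1}\prec b_{r,j}\ \text{ for }j\le0,\qquad b_{r,j}\prec b_{r,j-1}\ \text{ for }(r,j)\in J.\]
By inclusion-exclusion, the alternating sum over $J$ counts the orders of type $\bi$ with $b_{r,j-1}\prec b_{r,j}$ for all $r$ and $j$. These are the shuffles of $\mathbf u_1,\dots,\mathbf u_n$, so the sum is $\mathrm{sh}_\ba(\bi)$.

Now let $\epsilon\in R(\alpha)$ be an idempotent of degree zero, and let $\epsilon\mL$ be the summand it defines by Theorem \ref{main}. We claim that
\[\sum_J(-1)^{|J|}\dim\mathscr H^*_{\rho(\ba,J)}(\epsilon\mL)=\dim\epsilon N_\ba.\]
Both sides are additive functions of the projective module $R(\alpha)\epsilon$ and are unchanged by shifts. We have just shown that they agree for $\epsilon=e(\bi)$. These classes span the Grothendieck group rationally, which proves the claim.

Take $\epsilon$ primitive in $e(\bw)R(\alpha)e(\bw)$, with $\bw$ admissible. By Lemma \ref{N}, $\dim\epsilon N_\ba$ is the coefficient of $\mathsf v_\ba$ in $[T\epsilon]$. Since $T(\alpha)$ is a quotient of $eR(\alpha)e$, the module $T\epsilon$ is either zero or an indecomposable projective. Each indecomposable projective arises from exactly one summand $\epsilon\mL$, up to isomorphism and shift. By Theorem \ref{BD}, the nonzero classes $[T\epsilon]$ are thus the vectors $p_\bb$. By Lemma \ref{tail}, the corresponding summands are parity sheaves, and we call them $\mE_\bb$. The multiplicities with $\alpha(\ba)\ne\alpha(\bb)$ vanish because $p_\bb$ is a weight vector.
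\end{proof}

\subsection{Failure of the decomposition theorem}\label{example}
Let $\kk=\bQ$. Take vertices $0,1,2,3$, with $d_0=2$, all other $d_i=1$, and one arrow from each $o\in\{0,2,3\}$ to $1$. Let $\alpha=4\alpha_1+2(\alpha_0+\alpha_2+\alpha_3)$. The manifold
\[F=\operatorname{Gr}(2,\bC^4)\times\mathbb{HP}^1\times\mathbb{CP}^1\times\mathbb{CP}^1\]
parametrizes a plane $S\subset V_1$ together with lines $K_o\subset V_o$. Let $\tF\to F$ be the bundle of those $\rho$ that kill the $K_o$ and take values in $S$. Its base and fiber both have dimension $16$. By the Leray--Hirsch theorem, the direct image $\mF$ of $\bQ_{\tF}[16]$ to $E$ is a shifted summand of $\mL$.

Stratify $\tF\times_E\tF$ by the number $s=2-\dim_\bC(S\cap S')$ and the set $\Sigma=\{o\mid K_o\ne K_o'\}$. The difference between $\dim\tF$ and the dimension of a stratum is twice
\[\sum_{o\in\Sigma}d_o+s\sum_{o\notin\Sigma}d_o-s(4-s).\]
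This number is nonnegative. It vanishes only for the diagonal and for the stratum that is dense in $F\times F$. By \eqref{BM}, $\End(\mF)$ is two-dimensional, spanned by $1$ and by the class $\nu$ of $F\times F$.

The self-intersection formula gives $\nu^2=\pm\chi\,\nu$, where $\chi$ is the Euler number of the bundle $\tF\to F$. Let $s_1,s_2$ be the Chern roots of $S$, and let $\sigma_2,\sigma_{11}$ be the Schubert classes of degree four. Lemma \ref{Euler} gives
\[\pm\chi=\int_{\operatorname{Gr}(2,\bC^4)}(s_1^2+s_2^2)(s_1+s_2)^2=\int_{\operatorname{Gr}(2,\bC^4)}(\sigma_2-\sigma_{11})(\sigma_2+\sigma_{11})=0.\]
Hence $\End(\mF)\is\bQ[\nu]/(\nu^2)$. So $\mF$ is indecomposable, but it is not a shift of the intersection complex of an irreducible local system.

\end{document}
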